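\documentclass{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Dilatonic Entropic Force without Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entropic force of charged dilaton black holes has been calculated on round holographic screens, whose temperature is uniform by symmetry. We remove the symmetry assumption for static, electric, non-extremal Einstein--Maxwell--dilaton fields, with any dilaton parameter and with either flat or dilatonic asymptotics. We prove that a screen of uniform temperature and spherical topology is round, and has a spherically symmetric exterior, if it is axisymmetric, or its Gauss curvature is above an explicit negative bound, or its integrated squared shear is below $8\pi$. The known force therefore holds on every isothermal screen of positive curvature. We also prove that isothermal tori exist, and that the force on them can exceed the round value by an arbitrarily large factor. Both results appear to be new already in vacuum.
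\end{abstract}

\maketitle

\section{Introduction}

The idea that gravity has a thermodynamic origin goes back to the entropy and temperature of black holes \cite{BH} and to the thermal character of acceleration \cite{Unruh}. It was developed by Jacobson and Padmanabhan \cite{JP}, and Verlinde \cite{Verlinde} gave it its best known form. In his picture the information about a region is stored on an equipotential surface, the holographic screen, and a nearby particle feels an entropic force proportional to the temperature of the screen. Myung and Kim \cite{Myung} evaluated this force for the Schwarzschild black hole on the acceleration surface of M\"{a}kel\"{a} \cite{Makela}, on the static holographic screen and on the stretched horizon. Sakalli \cite{Sakalli} extended the calculation to the charged dilaton black holes (CDBHs) of Chan, Horne and Mann \cite{CHM}, which are not asymptotically flat. He found that a single formula governs all three screens.

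These screens are round spheres in spherically symmetric spacetimes, so each automatically has a uniform temperature. In general this is a strong requirement. Visser \cite{Visser} observed that only highly symmetric Newtonian fields have all their equipotentials isothermal. Wang and Braunstein showed that the first law, which holds for round screens \cite{Chen}, generally fails for other screens \cite{WB1}. More recently they showed that the local term $\int T\,\delta(dS)$ is independent of the labeling of the surface only when $T$ is uniform \cite{WB2}. One would therefore like to know which screens are isothermal, and what the force on them is.

In Newtonian gravity the answer is Reichel's theorem \cite{Reichel}: a closed equipotential in vacuum that encloses the sources and has constant field strength is a sphere. In general relativity, spherical symmetry is known to follow from a horizon \cite{Israel,BM,MarsSimon}, from a photon sphere or an equipotential photon surface \cite{Photon,YL}, and from certain conditions that fix the mean curvature of an equipotential \cite{AM,HW}. In all these cases the boundary is umbilic or its mean curvature is prescribed or constant. A uniform temperature supplies neither property directly, and we know of no earlier relativistic version of Reichel's theorem.

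In this paper we prove such a theorem for screens of spherical topology, under any one of three additional conditions. The main observation is that an isothermal screen obeys the Gauss--Codazzi equations of hyperbolic space. This provides an artificial interior to which the positive mass theorem can be applied. We then construct isothermal tori, which have no Newtonian counterpart. In particular, among axisymmetric screens the sphere is rigid while the torus is not. For the CDBH asymptotics, it follows that the formula of \cite{Sakalli} holds on a large class of screens not assumed to be symmetric, and that it fails by an unbounded factor on tori.

Section II defines the screens, and Sec.~III reduces the field equations outside them. Section IV gives a lower bound for the force. Isothermal spheres and tori are treated in Secs.~V and VI, and stretched horizons in Sec.~VII. Section VIII concludes. We set $G$, $\hbar$, $k_B$ and the speed of light equal to one.

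\section{A Brief Summary of Screens and Their Temperature}

We write a static spacetime as
\begin{equation}
ds^{2}=-e^{2U}dt^{2}+g,\qquad g=e^{-2U}h .
\end{equation}
Norms, derivatives and curvatures refer to the three-metric $h$ unless stated otherwise. A static observer has proper acceleration $|\nabla U|_{g}$ and measures the corresponding Unruh temperature $T$. Verlinde's postulate $\Delta S=2\pi m\Delta x$ and the relation $F\Delta x=T\Delta S$ give the force on a test mass $m$,
\begin{equation}
F=2\pi mT=m\,e^{U}|\nabla U| .  \label{force}
\end{equation}
The energy of a screen is $E=\frac12\oint T\,dA$. The equipartition rule $E=2TS$ with $S=A/4$, used in \cite{Myung,Sakalli}, gives the local temperature only if $T$ is uniform. Uniform acceleration is also part of the definition of an acceleration surface \cite{Makela}.

By a \emph{screen} we mean a smooth closed surface $\Sigma$, possibly disconnected, on which $U$, the dilaton $\phi$ and the electric potential $\Phi$ each take a single constant value. No test particle at rest on it then feels a tangential force. The screen is \emph{isothermal} if $T$ is a nonzero constant on $\Sigma$. Its exterior $\mathcal M$ is a connected orientable three-manifold with boundary $\Sigma$, consisting of a compact set and one end. The fields are smooth up to $\Sigma$, and nothing is assumed about the region inside. The screen is \emph{round} if the exterior is spherically symmetric and $\Sigma$ is one of its symmetry spheres.

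\section{Features of the Dilatonic Exterior}

The action is
\begin{equation}
I=\int d^{4}x\sqrt{-g_{(4)}}\left[\mathcal R-2(\nabla\phi)^{2}-e^{-2a\phi}\mathcal F^{2}\right],
\end{equation}
with dilaton parameter $a\ge0$, and we take $\mathcal F=d\Phi\wedge dt$. Put $b^{2}=1+a^{2}$, $\psi=U+a\phi$, $\chi=\phi-aU$ and $Y=b\Phi$. The field equations are \cite{MarsSimon,YL}
\begin{gather}
R_{ij}=\frac{2}{b^{2}}\left(\partial_i\psi\,\partial_j\psi-e^{-2\psi}\partial_iY\partial_jY+\partial_i\chi\,\partial_j\chi\right),\notag\\
\Delta\psi=e^{-2\psi}|\nabla Y|^{2},\qquad \nabla\cdot(e^{-2\psi}\nabla Y)=0,\qquad\Delta\chi=0. \label{EMD}
\end{gather}
They imply that the three functions
\begin{equation}
X=e^{-\psi},\qquad W=YX,\qquad Z=(Y^{2}-e^{2\psi})X,
\end{equation}
which satisfy $W^2-XZ=1$, all solve the linear equation $\Delta\ell=q\ell$ with $q=|\nabla\psi|^{2}-e^{-2\psi}|\nabla Y|^{2}$.

On the end we assume that $h_{ij}=\delta_{ij}+O_{2}(|\mathbf x|^{-2})$, where the subscript means that the estimate can be differentiated twice. We also assume that each of $\chi,X,W,Z$ has the form
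\begin{equation}
\text{const}+\text{const}/|\mathbf x|+O_{2}(|\mathbf x|^{-2}), \label{asym}
\end{equation}
and that the two constants for $X$ are not both zero. If the limit $X_{\infty}$ is positive, the spacetime is asymptotically flat. If $X_{\infty}=0$, we call the asymptotics \emph{dilatonic}; this case includes the CDBHs.

We now reduce Eqs.~(\ref{EMD}) to a single potential. Yazadjiev and Lazov \cite{YL} did this for flat asymptotics, and the following version covers both cases. Choose a combination $\ell=c_1X+c_2W+c_3Z$, with coefficients not all zero, that vanishes on $\Sigma$ and at infinity. Then $\nabla\cdot[X^{2}\nabla(\ell/X)]=0$, and so
\begin{equation}
\int_{\mathcal M}X^{2}|\nabla(\ell/X)|^{2}=\oint_{\infty}\left(\ell\,\partial_{n}\ell-\ell^{2}\partial_{n}\ln X\right)=0,
\end{equation}
because the last integrand is $O(|\mathbf x|^{-3})$. Hence $\ell=0$.

If $c_3=0$, then $Y$ is constant, and the boundedness of $Z$ gives $X_\infty>0$. In this case we put $v=\psi-\psi_{\infty}$ and $\sigma=1$. If $c_3\ne0$, then $e^{2\psi}=y^{2}-\sigma$, where $y=Y+c_2/2c_3$ and $\sigma$ is a constant. In this case we put $v=\int_{y_{\infty}}^{y}dy/(y^{2}-\sigma)$, which converges also when $y_\infty$ is infinite. In both cases $v$ is harmonic, it inherits the expansion (\ref{asym}), and
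\begin{equation}
d\psi^{2}-e^{-2\psi}dY^{2}=\sigma\,dv^{2}.
\end{equation}
The harmonic functions $v$ and $\chi-\chi_{\infty}$ are constant on $\Sigma$ and vanish at infinity. Both are therefore multiples of the harmonic function $w$ with $w|_{\Sigma}=1$ and $w_\infty=0$. Thus $R_{ij}=2s\,\partial_iw\,\partial_jw$ for a constant $s$.

From now on we assume that the exterior is \emph{non-extremal}, meaning $s>0$. For flat asymptotics this is the inequality $M^{2}+D^{2}>Q^{2}$ between the mass, the dilaton charge and the electric charge \cite{YL}. With $u_0=\sqrt s$ and $u=u_0w$ we obtain
\begin{equation}
R_{ij}=2\,\partial_iu\,\partial_ju,\qquad\Delta u=0,\qquad u|_{\Sigma}=u_{0},\qquad u=\frac{\mu}{|\mathbf x|}+O_{2}(|\mathbf x|^{-2}). \label{vac}
\end{equation}
Here $0<u<u_{0}$ off $\Sigma$, and
\begin{equation}
\oint_{\Sigma}|\nabla u|\,dA_{h}=4\pi\mu>0. \label{flux}
\end{equation}
The potentials $U,\phi,\Phi$ are functions of $u$. Conversely, by the chain rule, the same three functions turn any other solution of (\ref{vac}) into a solution of (\ref{EMD}). In vacuum $U=-u$ and $\mu$ is the mass.

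The spherically symmetric solution of (\ref{vac}) is
\begin{equation}
h=d\bar r^{2}+(\bar r^{2}-\mu^{2})d\Omega^{2},\qquad\bar r=\mu\coth u,\qquad|\nabla u|=\frac{\sinh^{2}u}{\mu}. \label{round}
\end{equation}
By Eq.~(\ref{force}), the force on an arbitrary screen is
\begin{equation}
F=m\,e^{U(u_0)}|U'(u_{0})|\,|\nabla u|. \label{Fgen}
\end{equation}
On the round screen with the same $\mu$, $u_0$ and $U(u)$ it is
\begin{equation}
F_{\circ}=m\,e^{U(u_0)}|U'(u_{0})|\,\frac{\sinh^{2}u_{0}}{\mu}. \label{Fround}
\end{equation}
A screen is isothermal exactly when $U'(u_0)\neq0$ and $|\nabla u|$ is constant on it.

The function $U(u)$ is elementary. If $\chi=\chi_{\infty}+\eta u$, then $X''=p^{2}X$ with $p^{2}=b^{2}-\eta^{2}$, and $U=-(\ln X+a\chi)/b^{2}$. For dilatonic asymptotics this gives $U'=-(p\coth pu+a\eta)/b^{2}$, where $p$ may be zero or imaginary.

The CDBH \cite{CHM} has
\begin{equation}
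e^{2U}=\gamma^{-2}r^{2/b^{2}}\left(1-\frac{r_{+}}{r}\right),\qquad h=dr^{2}+r(r-r_{+})d\Omega^{2},\qquad\phi=\phi_{0}+\frac{a}{b^{2}}\ln r,
\end{equation}
with $\Phi$ linear in $r$, $\gamma>0$ and $r_+>0$. It satisfies our assumptions with $\mu=r_{+}/2$, $e^{-2u}=1-r_{+}/r$, $\eta=a$ and $p=1$. For any exterior with this $\mu$ and this $U(u)$, we label the screen by $r=r_{+}/(1-e^{-2u_{0}})$. Then Eq.~(\ref{Fround}) reads
\begin{equation}
F_{\circ}=\frac{m\,r^{-N}}{\gamma(1+a^{2})}\,\frac{1+(a^{2}-1)r_{+}/2r}{\sqrt{1-r_{+}/r}},\qquad N=\frac{a^{2}}{1+a^{2}}, \label{Sak}
\end{equation}
which is the force found in \cite{Sakalli}.

\section{Equipotential Screens and the Entropic Force}

In this section we compare an arbitrary screen with the round one. The tool is the Bochner identity of Agostiniani and Mazzieri \cite{AM}, which we rederive in the metric $h$. Define
\begin{equation}
P=\frac{|\nabla u|^{2}}{\sinh^{4}u},\qquad B=\nabla^{2}u-\coth u\left(3\,du\otimes du-|\nabla u|^{2}h\right).
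\end{equation}
Equations (\ref{vac}) give
\begin{align}
\Delta|\nabla u|^{2}&=2|\nabla^{2}u|^{2}+4|\nabla u|^{4},\notag\\
|B|^{2}&=|\nabla^{2}u|^{2}-3\coth u\,\nabla u\cdot\nabla|\nabla u|^{2}+6\coth^{2}u\,|\nabla u|^{4},
\end{align}
and these combine into
\begin{equation}
\nabla\cdot(\sinh^{2}u\,\nabla P)=\frac{2|B|^{2}}{\sinh^{2}u}\ge0. \label{Bochner}
\end{equation}

At infinity $P\to\mu^{-2}$. The function $\coth u$ is annihilated by the operator in (\ref{Bochner}) and tends to $+\infty$. Applying the maximum principle to $P-\epsilon\coth u$ and letting $\epsilon\to0$, we find that the supremum of $P$ on $\{u\le u_{*}\}$ is attained on $\{u=u_{*}\}$, for each $0<u_{*}\le u_{0}$. In particular $\max_{\Sigma}P\ge\mu^{-2}$. If equality holds, the maximum is also attained on an interior level set, so $P$ is constant by the strong maximum principle.

Suppose that $P$ is constant. Then $B=0$, and $\bar r=\mu\coth u$ has unit gradient. Its level sets are connected, since there is one end. They are umbilic with principal curvature $|\nabla u|\coth u=\bar r/(\bar r^{2}-\mu^{2})$. By the Gauss equation their curvature is $|\nabla u|^2(\coth^2u-1)=1/(\bar r^{2}-\mu^{2})$. Hence $h$ is given by (\ref{round}), and the screen is round.

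Now let $\Sigma$ be isothermal but not round, with $|\nabla u|=c$ on it. Let $\nu=-\nabla u/c$ be its outward normal and $H$ its mean curvature, the sum of the principal curvatures. The nonconstant function $P$ attains its maximum at every point of $\Sigma$, so $\partial_{\nu}P<0$ by Hopf's lemma. Since $\Delta u=0$ gives $\partial_{\nu}|\nabla u|^{2}=-2Hc^{2}$, this means
\begin{equation}
H>2c\coth u_{0}\quad\text{everywhere on }\Sigma. \label{Hbound}
\end{equation}

Finally, we insert the bound on $P$ into Eq.~(\ref{Fgen}). In vacuum the resulting inequality is a consequence of \cite{AM}.

\medskip\noindent\textbf{Theorem 1.} \emph{On any screen of a non-extremal exterior with $U'(u_0)\ne0$, one has $\max_{\Sigma}F\ge F_{\circ}$. Equality holds only for the round screen.}

\section{Isothermal Spheres and the Entropic Force}

Our aim here is to show that an isothermal screen whose components are topological spheres is round. Let $K$ be its Gauss curvature and $\mathring L$ its shear, the trace-free part of the second fundamental form, both in the physical metric $g$. Put
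\begin{equation}
\kappa=|\nabla u|_{g}=\frac{2\pi T}{|U'(u_{0})|},
\end{equation}
which in vacuum is the proper acceleration. We need one of the following conditions:
\begin{enumerate}
\item[(i)] $K\ge-4\kappa^{2}/(1-e^{-2u_{0}})$ everywhere on $\Sigma$;
\item[(ii)] $\oint|\mathring L|^{2}dA<8\pi$ on each component of $\Sigma$;
\item[(iii)] $\mathcal M$ is $\mathbb R^{3}$ minus a centered ball, in coordinates that are asymptotic coordinates at infinity, and the rotations about the $x^{3}$ axis preserve the fields.
\end{enumerate}
We suppose that $\Sigma$ is not round and derive a contradiction. Equations (\ref{vac}) are invariant under constant rescalings of $h$, so we may take $c=1$. Let $L$ be the second fundamental form of $\Sigma$ in $h$, with eigenvalues $k_{1},k_{2}$. By (\ref{Hbound}), $H=k_1+k_2>2\coth u_{0}>2$.

\emph{Immersion in hyperbolic space.} On $\Sigma$ the Ricci tensor is $2\,\nu\otimes\nu$. In three dimensions it determines the Riemann tensor, and the Gauss and Codazzi equations become
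\begin{equation}
K_{h}=k_{1}k_{2}-1,\qquad D_{A}L_{BC}=D_{B}L_{AC}. \label{GC}
\end{equation}
These are the equations of a surface in the hyperbolic space $\mathbb H^{3}$ of curvature $-1$. It is essential here that $|\nabla u|$ is constant on $\Sigma$. Each component is simply connected, so by Bonnet's theorem it has an isometric immersion in $\mathbb H^{3}$ with second fundamental form $L$. We show next that each of the three conditions makes this immersion an embedding.

\emph{Embedding under (i).} In our normalization $K_{h}=K/\kappa^{2}$. Therefore
\begin{equation}
(k_{1}+1)(k_{2}+1)=K_{h}+2+H>K_{h}+\frac{4}{1-e^{-2u_{0}}}\ge0.
\end{equation}
Since $H>2$, both $k_{i}$ exceed $-1$ and the larger one exceeds $1$. Consider the parallel surfaces $\Sigma_{t}$ at distance $t\ge0$ along $\nu$ in $\mathbb H^3$, as in \cite{Epstein}. They are immersed, because $\cosh t+k_{i}\sinh t>0$, and their principal curvatures are
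\begin{equation}
k_{i}(t)=\frac{k_{i}+\tanh t}{1+k_{i}\tanh t}.
\end{equation}
Both remain above $-1$ and the larger remains above $1$, so every $\Sigma_{t}$ has positive mean curvature. Moreover $k_{i}(t)\to1$ uniformly. For large $t$ the surface is thus locally strictly convex, and it is embedded by Hadamard's theorem, applied in the Klein model.

If some $\Sigma_t$ is not embedded, there is a largest such value $t_{*}$, because being embedded is an open condition. Two sheets of $\Sigma_{t_*}$ meet at a point. They are tangent there, since a transversal crossing would persist. Their normals are opposite, since otherwise the two points would follow the same geodesic and coincide for all $t$.

Write the sheets as graphs $z_{1},z_{2}$ in normal coordinates at this point, with normals pointing up and down respectively. For $t$ slightly above $t_{*}$ the graphs are disjoint, and the first has moved up while the second has moved down. Hence $z_{1}\ge z_{2}$ at $t=t_{*}$, with equality at the contact point. There the two mean curvatures add up to $-\Delta(z_{1}-z_{2})\le0$, which is impossible. So $\Sigma_0$ is embedded.

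\emph{Embedding under (ii).} The integral of $|\mathring L|^{2}$ is conformally invariant. It therefore has the same value in $g$, in $h$, in $\mathbb H^{3}$, and in the Euclidean metric of the Poincar\'e ball. In the last of these, the Gauss--Bonnet theorem gives
\begin{equation}
\frac14\oint H_{\rm Eucl}^{2}\,dA=4\pi+\frac12\oint|\mathring L|^{2}dA<8\pi .
\end{equation}
By the Li--Yau inequality \cite{LiYau}, a closed immersed surface in $\mathbb R^3$ for which the left side is below $8\pi$ is embedded.

\emph{Embedding under (iii).} Let $\rho$ be the $h$-norm of the rotational Killing field. The Ricci tensor annihilates this field, so its twist is constant, and the twist vanishes on the axis. Hence $h=h_{2}+\rho^{2}d\varphi^{2}$, and $\rho$ is harmonic for $h_2$ on the orbit space, which is a half-plane minus a half-disc.

Parametrize the meridian of $\Sigma$ by arc length $\tau\in[0,l]$, from the south pole to the north pole. Let $k_{2}$ be the azimuthal curvature, so that $\rho_{\nu}\equiv\partial_{\nu}\rho=k_{2}\rho$. Equations (\ref{GC}) become $\rho''=\rho(1-k_{1}k_{2})$ and $\rho_{\nu}'=k_{1}\rho'$. They imply that $\rho'^{2}+\rho_{\nu}^{2}-\rho^{2}$ is constant, and its value at the poles is $1$. We may therefore write
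\begin{equation}
(\rho',\rho_{\nu})=\sqrt{1+\rho^{2}}\,(\cos\alpha,\sin\alpha),\qquad\alpha(0)=0,
\end{equation}
where $\alpha$ is the angle from $\nabla\rho$ to the tangent of the meridian.

On the axis $\nabla\rho$ is nonzero and points into the half-plane, and at infinity it tends to that same direction. Its interior zeros are isolated and have negative index, because $\rho$ is harmonic. By the Poincar\'e--Hopf theorem, $\nabla\rho$ turns along the meridian through $2\pi n$, where $n\ge0$ is the number of zeros counted with multiplicity. The tangent turns through $\pi$. Thus $\alpha(l)=\pi-2\pi n\le\pi$.

On the other hand, at an interior point where $\sin\alpha=0$ we have $k_{2}=0$, and $\rho_\nu'=k_1\rho'$ gives $\alpha'=H>0$. So $\alpha$ crosses multiples of $\pi$ only upward. The poles are umbilic with $H>0$, so $\sin\alpha>0$ near both of them. If $\alpha$ reached $\pi$ before the north pole, we would have $\alpha(l)>\pi$. Hence $0<\alpha<\pi$ and $\rho_{\nu}>0$ on $(0,l)$.

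Write the metric of $\mathbb H^{3}$ as $d\lambda^{2}+\cosh^{2}\lambda\,dz^{2}+\sinh^{2}\lambda\,d\varphi^{2}$. The surface of revolution
\begin{equation}
\sinh\lambda=\rho(\tau),\qquad z'(\tau)=\frac{\rho_{\nu}}{1+\rho^{2}}
\end{equation}
has the same two fundamental forms as $\Sigma$, so it is our immersion. It is embedded because $z$ is strictly increasing.

\emph{The interior.} In all three cases, each component of $\Sigma$ bounds a compact domain $\Omega\subset\mathbb H^{3}$. Its outer normal is $\nu$, since $H>0$. By (\ref{Hbound}) and compactness, we can choose $0<u_{1}<u_{0}$ such that $H>2\coth u_{1}$ on all of $\Sigma$. The Dirichlet spectrum of $-\Delta$ on $\Omega$ lies above $1$ \cite{McKean}, so the problem
\begin{equation}
\Delta\Psi+\tfrac34\Psi=0\ \text{ in }\Omega,\qquad\Psi=1\ \text{ on }\partial\Omega \label{Psi}
\end{equation}
has a smooth solution, and $\Psi\ge1$. We claim that
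\begin{equation}
\partial_{\nu}\Psi\ge-\tfrac12\tanh(u_{1}/2). \label{dPsi}
\end{equation}

Let $d$ be the distance to $\partial\Omega$. At the boundary point nearest to a given interior point we have $k_{i}\le\coth d$, so $d<u_{1}$ throughout $\Omega$. On $[0,u_1)$ the function
\begin{equation}
\beta(d)=\frac{\cosh(u_{1}/2)}{\cosh[(u_{1}-d)/2]}
\end{equation}
is increasing and satisfies $\beta''-2\coth(u_{1}-d)\,\beta'+\frac34\beta=0$.

Suppose that $\Psi/\beta(d)$ has an interior maximum $\vartheta>0$ at a point $x_{0}$. Since $d$ need not be smooth there, we use Calabi's barrier \cite{Calabi}. Take a small piece of surface outside $\Omega$, tangent to $\partial\Omega$ at a point nearest to $x_{0}$, whose principal curvatures there are slightly smaller than the $k_i$ but still have sum greater than $2\coth u_{1}$. The normal distance $\tilde d$ from this piece is smooth near $x_{0}$, and $\tilde d\ge d$ with equality at $x_{0}$.

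The mean curvature of its inward parallel surfaces obeys the Riccati inequality $dH/d\tilde d\ge H^{2}/2-2$. Hence $\Delta\tilde d<-2\coth(u_{1}-d)$ at $x_{0}$, and so $\Delta\beta(\tilde d)<-\frac34\beta$ there. The function $\Psi-\vartheta\beta(\tilde d)$ then has a local maximum at $x_{0}$ with a positive Laplacian, which is impossible. Therefore $\Psi\le\beta(d)$ in $\Omega$. Equality holds on the boundary, and (\ref{dPsi}) follows.

\emph{The mass.} We now glue and rescale, in the spirit of the uniqueness proofs for black holes and fluid stars \cite{BM,LM} and of the fill-in arguments of Shi and Tam \cite{ShiTam}. Put $\delta=u_{0}-u_{1}>0$ and
\begin{equation}
\Theta=\frac{\cosh[(u-\delta)/2]}{\cosh(\delta/2)},\qquad\Theta_{0}=\Theta|_{\Sigma}.
\end{equation}
Attach the domains $\Omega$ to $\mathcal M$ along $\Sigma$. Use the metric $\Theta^{4}h$ on $\mathcal M$ and $\Theta_{0}^{4}\Psi^{4}h_{\mathbb H^{3}}$ on each $\Omega$. The first is scalar flat because $8\Delta\Theta=2|\nabla u|^{2}\Theta$, and the second because of (\ref{Psi}). They induce the same metric on $\Sigma$. By (\ref{dPsi}), their mean curvatures with respect to $\nu$ satisfy
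\begin{equation}
\Theta_{0}^{2}H_{\rm in}=H+4\,\partial_{\nu}\Psi\ \ge\ H-2\tanh(u_{1}/2)=\Theta_{0}^{2}H_{\rm out}.
\end{equation}

The positive mass theorem with corners \cite{corners} states the following. A complete, orientable, asymptotically flat three-manifold has nonnegative ADM mass if it has nonnegative scalar curvature on both sides of a closed surface, matching induced metrics, and $H_{\rm in}\ge H_{\rm out}$. In our case, however, $h$ has zero mass and
\begin{equation}
\Theta=1-\frac{\mu\tanh(\delta/2)}{2|\mathbf x|}+O_{2}(|\mathbf x|^{-2}).
\end{equation}
The glued manifold thus has mass $-\mu\tanh(\delta/2)<0$. This contradiction proves the following.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\Sigma$ be an isothermal screen of a non-extremal exterior, with any dilaton parameter and with flat or dilatonic asymptotics. Suppose that its components are topological spheres and that one of (i), (ii), (iii) holds. Then $\Sigma$ is connected and round, the exterior is spherically symmetric, and $F=F_{\circ}$.}

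\medskip
A screen with $K>0$ meets both the topological assumption and (i). With the asymptotic data of a CDBH, the force on every such isothermal screen is therefore given by Eq.~(\ref{Sak}). In vacuum, $K\ge-(4\pi T)^{2}$ is enough for (i). The umbilic case, which includes photon spheres \cite{Photon,YL}, is the zero-shear instance of (ii).

\section{Isothermal Tori and the Entropic Force}

We now show that the topological assumption cannot be dropped. Toroidal equipotentials of the Bach--Weyl ring were studied in \cite{Toroidal}. To make the temperature uniform we need one more free function, and we obtain it by allowing the axial Weyl coordinate to be multivalued.

\emph{The metric.} Let $(x,z,\varphi)$ be cylindrical coordinates on $\mathbb R^{3}$, and put
\begin{equation}
\zeta=x+iz,\qquad\omega=\frac{\zeta-1}{\zeta+1},\qquad x=\frac{1-|\omega|^{2}}{|1-\omega|^{2}}.
\end{equation}
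The axis is $|\omega|=1$, and infinity is $\omega=1$. For small $\varepsilon>0$ let $\mathcal M$ be the region $|\omega|\ge\varepsilon$. It is the exterior of the thin torus $\Sigma$ given by $\omega=\varepsilon e^{i\theta}$.

Let $\mathcal K$ be the set of real even functions $j(\theta)=\sum_{n\ge1}j_{n}\cos n\theta$ of zero mean with $\|j\|_{C^{1/2}}\le1$. Below, $C$ denotes positive constants independent of $\varepsilon$ and $j$. For $j\in\mathcal K$ define
\begin{equation}
G(\omega)=\sum_{n\ge1}\frac{j_{n}\varepsilon^{n}}{1+\varepsilon^{2n}}\left(\omega^{n}+\omega^{-n}-2\right).
\end{equation}
This function is holomorphic and is real on the axis. On $\Sigma$ it satisfies $\operatorname{Re}G=j+\text{const}$.

Up to an error $O(\varepsilon)$, $G$ equals $\sum j_{n}(\varepsilon/\omega)^{n}$. By Privalov's theorem this series is uniformly $C^{1/2}$ as a function of $\varepsilon/\omega$ in the closed unit disc, so the Schwarz lemma gives $|G|\le C\varepsilon/|\omega|$. For $|\omega|\ge1/2$ we also use $\omega^{n}+\omega^{-n}-2=(1-\omega^{n})^{2}/\omega^{n}$. Together these give
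\begin{equation}
|G|\le C\varepsilon\,\frac{|1-\omega|^{2}}{|\omega|}. \label{Gbound}
\end{equation}

Define local coordinates by
\begin{equation}
d\rho+i\,d\tilde z=e^{G}d\zeta,\qquad\rho=0\ \text{on the axis}.
\end{equation}
The closed form $d\rho$ is invariant under $z\to-z$. This reflection reverses the circle $|\omega|=\varepsilon$, so the period of $d\rho$ vanishes and $\rho$ is single valued. The coordinate $\tilde z$ need not be.

Integrating (\ref{Gbound}) along radii of the $\omega$ disc, with $d\zeta=2\,d\omega/(1-\omega)^{2}$, gives $|\rho-x|\le C\varepsilon\ln(1/|\omega|)$. Since $x\ge(1-|\omega|^{2})/4$, we obtain for small $\varepsilon$
\begin{equation}
|\rho/x-1|\le C\varepsilon\ln(1/\varepsilon)\le\tfrac12 .
\end{equation}
The ratio $\rho/x$ is smooth across the axis, because $\rho$ extends to an odd harmonic function of $(x,z)$.

Let $w$ be the finite-energy solution of the uniformly elliptic Euclidean problem
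\begin{equation}
\nabla_0\cdot\left(\frac{\rho}{x}\,\nabla_0 w\right)=0,\qquad w|_{\Sigma}=1,\qquad w_{\infty}=0, \label{weq}
\end{equation}
where $\nabla_0$ is the flat gradient. It is axisymmetric and even in $z$. Also $0<w<1$ off $\Sigma$, and $\nabla_0w\ne0$ on $\Sigma$ by Hopf's lemma.

In the local coordinates $(\rho,\tilde z,\varphi)$, Eq.~(\ref{weq}) is the flat Laplace equation. It is therefore the integrability condition for Weyl's quadrature, which for a real function $\Lambda$ reads
\begin{equation}
\partial_{\zeta}\Lambda=2\rho\,e^{-G}(\partial_{\zeta}w)^{2},\qquad\Lambda=0\ \text{on the axis}.
\end{equation}
The reflection argument above shows that $\Lambda$ is single valued. For any $u_0>0$, the pair
\begin{equation}
h=e^{2u_{0}^{2}\Lambda}\,|e^{G}|^{2}(dx^{2}+dz^{2})+\rho^{2}d\varphi^{2},\qquad u=u_{0}w \label{Weyl}
\end{equation}
is globally defined and is locally a Weyl solution. It thus satisfies the differential equations in (\ref{vac}). It is regular on the axis because $\Lambda=0$ there.

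Since $G$ is unchanged by $\omega\to1/\omega$, it is even in $\zeta$ and is $O(|\zeta|^{-2})$. Hence $\rho+i\tilde z=\zeta+O(|\zeta|^{-1})$ is a single-valued coordinate near infinity. The end is then an ordinary Weyl end, with the decay required in Sec.~III.

\emph{The isothermal condition.} On $\Sigma$ we have
\begin{equation}
\ln|\nabla u|=\ln|\nabla_{0}w|-u_{0}^{2}\Lambda-j+\text{const}.
\end{equation}
Let $\Pi$ denote subtraction of the mean over $\theta$. Then $|\nabla u|$ is constant on $\Sigma$ exactly when
\begin{equation}
j=\mathcal T(j)\equiv\Pi\ln|\nabla_{0}w|-u_{0}^{2}\,\Pi\Lambda. \label{fixed}
\end{equation}
We first show that
\begin{equation}
\sup_{j\in\mathcal K}\big\|\Pi\ln|\nabla_{0}w|\big\|_{C^{3/4}}\to0\qquad\text{as }\varepsilon\to0. \label{thin}
\end{equation}

Take any sequence with $\varepsilon\to0$ and $j\in\mathcal K$. Set $\xi=\omega/\varepsilon$ and $\hat w=(1-w)/(1-w)|_{\xi=2}$. On $1<|\xi|<1/(2\varepsilon)$ this function is positive, and it vanishes at $|\xi|=1$. It solves the planar equation
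\begin{equation}
\Delta_{\xi}\hat w+\nabla_{\xi}\ln\rho\cdot\nabla_{\xi}\hat w=0.
\end{equation}
In this region $\rho\ge1/6$, and $e^G$ and $d\zeta/d\omega$ are bounded, so $|\nabla_{\xi}\ln\rho|\le C\varepsilon$.

Harnack's inequality on circles and the maximum principle bound $\hat w$ on compact subsets of $|\xi|\ge1$. By the $W^{2,p}$ estimates up to the boundary \cite{GT}, a subsequence converges in $C^{1,3/4}$ on such subsets. The limit is harmonic and nonnegative on $|\xi|>1$, vanishes on the unit circle and equals $1$ at $\xi=2$. By B\^ocher's theorem it is $\ln|\xi|/\ln2$, whose gradient has constant length on the circle. Finally, $|\nabla_{0}w|=|\nabla_{\xi}w|\,|1-\omega|^{2}/2\varepsilon$, and $\ln|1-\omega|^{2}=O(\varepsilon)$ in $C^1$ on the circle. This proves (\ref{thin}).

Now fix $\varepsilon$ so small that the first term of $\mathcal T(j)$ has $C^{1/2}$ norm at most $1/2$ for all $j\in\mathcal K$. For this $\varepsilon$, the Schauder estimates bound $\Lambda$ in $C^{1}(\Sigma)$ uniformly over $\mathcal K$. So for all sufficiently small $u_{0}\le1$, the term $u_0^2\Pi\Lambda$ also has $C^{1/2}$ norm at most $1/2$, and $u_{0}^{2}|\Lambda|\le1$ on $\Sigma$.

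Thus $\mathcal T$ maps the closed convex set $\mathcal K$ into itself. Its image is bounded in $C^{3/4}$, hence precompact in $C^{1/2}$. It is also continuous: the solution of (\ref{weq}) depends continuously on its coefficient in the energy norm, and the uniform elliptic estimates upgrade this to $C^{1,3/4}$ convergence near $\Sigma$. Schauder's fixed point theorem \cite{GT} now gives a solution of (\ref{fixed}).

This solution is smooth. Indeed, if $j\in C^{k,1/2}$, then $\rho\in C^{k+1,1/2}$, $w\in C^{k+2,1/2}$ and $\Lambda\in C^{k+1,1/2}$. Equation (\ref{fixed}) then gives $j\in C^{k+1,1/2}$.

\emph{The force.} Equations (\ref{flux}), (\ref{Fgen}) and (\ref{Fround}) give, for any isothermal screen of $h$-area $A_h$,
\begin{equation}
\frac{F}{F_{\circ}}=\frac{4\pi\mu^{2}}{A_{h}\sinh^{2}u_{0}}. \label{ratio}
\end{equation}
For the metric (\ref{Weyl}) we have $A_{h}\le C\varepsilon$. Moreover,
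\begin{equation}
4\pi\mu=u_{0}\int\frac{\rho}{x}\,|\nabla_{0}w|^{2}\,d^{3}x\ge\frac{u_{0}}{C\ln(1/\varepsilon)},
\end{equation}
because $\rho/x\ge1/2$ and the Euclidean capacity of the thin torus is of order $1/\ln(1/\varepsilon)$. A constant rescaling of $h$ gives $\mu$ any prescribed positive value and leaves (\ref{ratio}) unchanged. It remains to take the functions $U(u),\phi(u),\Phi(u)$ from a round solution, as in Sec.~III.

\medskip\noindent\textbf{Theorem 3.} \emph{Fix a non-extremal spherically symmetric solution with $T\neq0$ on all distant spheres, such as a CDBH or the Schwarzschild black hole. For every sufficiently small $\varepsilon>0$ and all sufficiently small $u_{0}>0$, depending on $\varepsilon$, there is a smooth axisymmetric exterior with the same $\mu$ and the same functions $U(u),\phi(u),\Phi(u)$ whose screen $u=u_0$ is an isothermal torus. The entropic force on it is uniform and satisfies}
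\begin{equation}
F\ge\frac{F_{\circ}}{C\,\varepsilon\ln^{2}\varepsilon}.
\end{equation}

\medskip
Thus the asymptotic data and the potentials on an isothermal screen determine the force only when the geometry of the screen is restricted. Without a restriction, $F/F_\circ$ is at least $1$ and has no upper bound.

\section{Stretched Horizons and the Entropic Force}

Condition (i) is weakest at large redshift. The Gauss curvature of the round screen is $K_{\circ}=e^{2U(u_0)}\sinh^{2}u_{0}/\mu^{2}$. On any isothermal screen, Theorem 1 gives $\kappa^{2}\ge K_{\circ}\sinh^{2}u_{0}$. Hence (i) is implied by
\begin{equation}
K\ge-(e^{2u_{0}}-1)K_{\circ}.
\end{equation}
For the asymptotic data of a CDBH this becomes
\begin{equation}
K\ge-\frac{r_{+}}{r-r_{+}}\,\frac{1}{\gamma^{2}r^{2N}}.
\end{equation}

The stretched horizon of \cite{Myung,Sakalli} has $r=r_{+}+1/r_{+}$ with $r_{+}\gg1$. There the condition is $K\ge-r_{+}^{2}K_{\circ}$. An isothermal stretched horizon of spherical topology is therefore exactly round, unless its curvature is somewhere negative and more than $r_{+}^{2}$ times the round value in magnitude. No horizon needs to exist behind it. To leading order in $1/r_+$, the force (\ref{Sak}) on it is
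\begin{equation}
F=\frac{m}{2\gamma}\,r_{+}^{1/(1+a^{2})}.
\end{equation}
This is the value obtained in \cite{Sakalli} under the assumption of spherical symmetry.

\section{Conclusion}

We have studied the dilatonic entropic force without assuming a symmetry or a particular solution. A uniform temperature on a single screen of spherical topology forces the whole exterior to be spherically symmetric, provided that the screen satisfies the curvature bound or the shear bound, or that the configuration is axisymmetric. The force is then given by Eq.~(\ref{Fround}), which reduces to the formula of \cite{Sakalli} for the CDBH. Uniform temperature alone does not imply spherical symmetry. In contrast with Newtonian gravity, there are isothermal tori for every dilaton parameter, and the force on them can be an arbitrarily large multiple of the round value.

Some questions remain open. We have not decided whether an isothermal sphere can violate all of (i)--(iii). Our proof shows that the hyperbolic image of such a sphere would have to intersect itself. We have not treated extremal, over-extremal or magnetic exteriors. The tori are constructed as exterior solutions, and we make no claim about energy conditions for the matter they enclose. Finally, these theorems concern the classical field equations. They locate the screens on which Verlinde's equilibrium argument can be formulated, and they do not depend on its microscopic interpretation.

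\end{document}
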